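\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,stmaryrd}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=35mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\La}{\mathscr{L}}
\newcommand{\gen}{\mathfrak{L}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\dd}{\mathsf{d}}
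\newcommand{\para}{\varolessthan}
\newcommand{\arap}{\varogreaterthan}
\newcommand{\reso}{\varodot}
\newcommand{\inn}[1]{\llbracket #1\rrbracket}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\epsilon}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\begin{center}
{\huge Periodic homogenization for singular L\'evy SDEs\\[2mm] in the full subcritical regime}
\vspace{8mm}
\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We prove periodic homogenization for SDEs with additive symmetric $\alpha$-stable noise, $\alpha\in(1,2]$, and enhanced distributional drifts of any regularity $\beta>1-\alpha$. This is the whole subcritical range, whereas the theorem of Kremp and Perkowski requires $\beta>(2-2\alpha)/3$. The enhancement consists of one function, the mean displacement. In dimension $d\geqslant2$ it exists almost surely for stationary Gaussian drifts with even covariance and any subcritical regularity. In dimension one it gives the periodic Brox diffusion with L\'evy noise for all $\alpha>3/2$. Besides the functional central limit theorem we obtain a local limit theorem in total variation, with the optimal rates $t^{-1/2}$ for $\alpha=2$ and $t^{-(2-\alpha)/\alpha}$ for $\alpha<2$. In the second case we compute the leading term of the error. The construction fails at $\beta=1-\alpha$. For isotropic noise the functional limit theorem persists for all limit points as long as $\beta>-\alpha/2$, and this threshold is sharp if $d\geqslant 2$.
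\vspace{5mm}
\hrule
\vspace{8mm}

\section{Introduction}
On large scales a diffusion in a periodic medium behaves like a process with constant coefficients. Periodic homogenization identifies this process and estimates the error of the approximation. By the Feynman--Kac formula, the same question can be asked for the Kolmogorov equation with rapidly oscillating coefficients. We refer to \cite{BLP} for the classical theory. Here we consider
\begin{equation}\label{eq:sde}
dX_t=F(X_t)\,dt+dL_t,
\end{equation}
where $L$ is a symmetric $\alpha$-stable process in $\R^d$, $\alpha\in(1,2]$, and $F$ is a periodic distribution of Besov regularity $\beta<0$. By scaling, the noise dominates the drift on small scales exactly when $\beta>1-\alpha$.

For regular drifts, the functional central limit theorem is due to \cite{BLP,Bh} in the Brownian case and to Franke \cite{Fr} in the stable case. H\"older continuous and bounded drifts are treated in \cite{HDS} and \cite{CCKW21}. For distributional drifts the closest work is that of Kremp and Perkowski \cite{KP23}. They prove the functional limit theorem, without a rate, for $\beta>(2-2\alpha)/3$. This is the range in which first order paracontrolled calculus solves the martingale problem, cf.~\cite{DD,CC,KP22}. Rougher drifts have been treated under conditions on the divergence, see for example \cite{GP,CHZ}. In particular, Xie and Zhang \cite{XZ} obtain a homogenization error of order $\epsilon$, uniformly in time and for suitable observables, for Brownian noise and divergence-free drifts with $\beta\in(-1,-1/2)$. Large time asymptotics of the heat kernel are known for diffusions with regular periodic coefficients, see \cite{HKN} and the references there. For symmetric stable-like operators without drift, the rate $\epsilon^{2-\alpha}$ and higher order expansions in $L^2$ are obtained in \cite{CCKW26}.

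We treat all $\beta>1-\alpha$. To describe the result, let $F$ first be smooth and set
\begin{equation}\label{eq:intrinsic}
\bF_t(x):=\E_x[X_t-x]=\E_x\int_0^tF(X_s)\,ds,\qquad
\inn{F}_\beta:=\sup_{0<t\leqslant1}t^{-1-\beta/\alpha}\norm{\bF_t}_\infty .
\end{equation}
With $X$ replaced by $x+L$ in the time integral, the right-hand quantity would be an equivalent norm on $\calC^\beta$. So $\inn{F}_\beta$ is the Besov norm of the drift as seen by its own diffusion. We call a limit of functions $\bF^m$ with $\sup_m\inn{F^m}_\beta<\infty$ an enhanced drift. Some hypothesis beyond $F\in\calC^\beta$ is unavoidable (Remark~\ref{rem:necessary}). Ours is equivalent to a uniform H\"older bound in $L^2$ on the drift part of the solution (Lemma~\ref{lem:sewing}). It holds for the drifts of \cite{KP23} and for all divergence-free drifts of subcritical regularity. For $d\geqslant2$ it also holds almost surely for stationary Gaussian drifts with even covariance and any subcritical regularity (Theorem~\ref{thm:gauss}).

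Every enhanced drift with $\beta>1-\alpha$ determines a Markov process $X$, an invariant measure $\pi$ on the torus and an effective velocity $v$. Our main result, Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:fclt}
\big(n^{-1/\alpha}(X_{nt}-ntv)\big)_{t\in[0,T]}\Rightarrow(\bar L_t)_{t\in[0,T]},
\end{equation}
where $\bar L$ is a Brownian motion with covariance $D$ if $\alpha=2$, and $\bar L=L$ if $\alpha<2$. Moreover, with $q_t$ the density of $\bar L_t$ and $\pi$ extended periodically,
\begin{equation}\label{eq:llt}
\sup_x\norm[\big]{\p_x(X_t\in\cdot)-q_t(\cdot-x-tv)\,\pi}_{TV}\leqslant Ct^{-r},\qquad
r:=\begin{cases}1/2,&\alpha=2,\\ (2-\alpha)/\alpha,&\alpha<2.\end{cases}
\end{equation}
The exponent $r$ is optimal. For $\alpha<2$ the left-hand side is $\frac12\norm{\Sigma:\nabla^2q_1}_{L^1}t^{-r}+o(t^{-r})$ for an explicit matrix $\Sigma$. Thus the change of diffusivity, which is absent from \eqref{eq:fclt} in the stable case, appears at the next order.

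The construction of the process breaks down at $\beta=1-\alpha$ (Remark~\ref{rem:endpoint}). For isotropic noise, all limit points of the approximations still satisfy \eqref{eq:fclt} when $\beta>-\alpha/2$, and at $\beta=-\alpha/2$ tightness can fail (Theorem~\ref{thm:super}). Two cases are left open. One is the range $-\alpha/2<\beta\leqslant1-\alpha$ for singular jump measures. The other is the enhancement of Gaussian drifts of regularity at most $1/4-\alpha/2$ when $d=1$ and $\alpha>3/2$.

Section~\ref{sec:prelim} contains the definitions and an outline of the proof. In Section~\ref{sec:res} we solve the resolvent equation and construct the process, and in Section~\ref{sec:enh} we construct enhancements. The invariant measure and the Poisson equation are the subject of Section~\ref{sec:inv}. Section~\ref{sec:tv} proves \eqref{eq:llt} uniformly over smooth drifts. The main theorem, its consequence for the PDE and the endpoint results are in Section~\ref{sec:main}.

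\section{Preliminaries}\label{sec:prelim}
This section fixes the notation, recalls the estimates for the stable semigroup and defines enhanced drifts.

Let $\T_\ell=\R^d/\ell\Z^d$ for $\ell\geqslant1$, with unnormalized Lebesgue measure, and $\T^d=\T_1$. We identify functions and measures on $\T^d$ with their periodic extensions. Let $(\Delta_j)_{j\geqslant-1}$ be Littlewood--Paley blocks with even symbols. We write $B^s_p=B^s_{p,\infty}$, $\calC^s=B^s_{\infty,\infty}$ and $\norm{\cdot}_s=\norm{\cdot}_{\calC^s}$. For $p<\infty$ these spaces are taken over $\T_\ell$. We use Bony's decomposition $uw=u\para w+u\reso w+u\arap w$ and the estimates
\begin{equation}\label{eq:bony}
\begin{gathered}
\norm{u\para w}_{B^{s'}_p}\lesssim\norm{u}_{L^{p_1}}\norm{w}_{B^{s'}_{p_2}},\qquad
\norm{u\para w}_{B^{s+s'}_p}\lesssim\norm{u}_{B^s_{p_1}}\norm{w}_{B^{s'}_{p_2}}\quad(s<0),\\
\norm{u\reso w}_{B^{s+s'}_p}\lesssim\norm{u}_{B^s_{p_1}}\norm{w}_{B^{s'}_{p_2}}\quad(s+s'>0),
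\end{gathered}
\end{equation}
where $1/p=1/p_1+1/p_2$, cf.~\cite[Chapter 2]{BCD}. The constants here and in the Besov embeddings do not depend on $\ell$. For an operator $S$ on bounded Borel functions, $\norm{S}$ is the operator norm. For a kernel it equals $\sup_x\norm{S(x,\cdot)}_{TV}$, where $\norm{\cdot}_{TV}$ is the total mass of the variation.

\begin{assumption}
For $\alpha=2$, $L$ is a standard Brownian motion. For $\alpha\in(1,2)$, $L$ is a symmetric $\alpha$-stable L\'evy process whose jump measure $\mu$ is not concentrated on a proper linear subspace.
\end{assumption}

Let $-\La$ be the generator of $L$, $(P_t)$ its semigroup and $p_t$ its density. The symbol $\psi$ of $\La$ is $\alpha$-homogeneous and satisfies $\psi(z)\simeq\abs z^\alpha$, but it need not be smooth away from $0$. We set $R=(1+\La)^{-1}$ and $K=\nabla R$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kernel}
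The density $p_1$ is smooth, $p_1(0)>0$, and $\int(1+\abs y)\abs{\partial^ap_1(y)}dy<\infty$ for every multi-index $a$. Let $\mathscr A$ be an annulus, $j\geqslant0$, and let $f$ be spectrally supported in $2^j\mathscr A$. Then
\[
\norm{P_tf}_{L^p}\lesssim(1+t2^{j\alpha})^{-2}\norm f_{L^p},\qquad Kf=k_j*f,\quad\int(1+2^j\abs y)\abs{k_j(y)}dy\lesssim2^{j(1-\alpha)},
\]
with $k_j$ independent of $f$. The operators $\La$, $R$ and $K$ map $B^s_p$ boundedly to $B^{s-\alpha}_p$, $B^{s+\alpha}_p$ and $B^{s+\alpha-1}_p$, respectively.
\end{lemma}

For $F\in C_b^\infty(\R^d)^d$ let $X$ solve \eqref{eq:sde}, and let $Z_t=\int_0^tF(X_s)ds$. We write $\gen=-\La+F\cdot\nabla$ for the generator, $(T_t)$ for the semigroup and $G_\lambda=(\lambda-\gen)^{-1}$. Since $\alpha>1$, the usual Schauder bootstrap shows that $G_\lambda$ preserves $C_b^\infty$. Throughout,
\[
\gamma:=1+\beta/\alpha,\qquad\kappa:=\alpha+\beta-1=\alpha\gamma-1 .
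\]
So $\beta>1-\alpha$ means $\kappa>0$, and it implies $\beta>-\alpha/2$, which means $\gamma>1/2$. The mean displacement \eqref{eq:intrinsic} satisfies $\bF_{t+s}=\bF_t+T_t\bF_s$, hence $\norm{\bF_t}_\infty\leqslant(1+t)\inn F_\beta$.

\begin{definition}\label{def:enh}
A sequence $(F^m)\subset C^\infty(\T^d)^d$ is \emph{$\beta$-admissible} if $\sup_m\inn{F^m}_\beta<\infty$ and $\bF^m_t(x)$ converges for all $t>0$ and $x\in\R^d$. The limit $\bF$ is called an \emph{enhanced drift} of regularity $\beta$. It is an \emph{enhancement of} $F$ if in addition $F^m\to F$ as distributions.
\end{definition}

For $\ell\geqslant1$ let $F_\ell=\ell^{1-\alpha}F(\cdot/\ell)$, which is the drift of $(\ell X_{t/\ell^\alpha})_t$. Its mean displacement is $\ell\,\bF_{t/\ell^\alpha}(\cdot/\ell)$, so that
\begin{equation}\label{eq:scaling}
\inn{F_\ell}_\beta\leqslant\ell^{-\kappa}\inn F_\beta,\qquad\inn F_\beta\lesssim_\ell\inn{F_\ell}_\beta .
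\end{equation}
If $\ell$ is a power of $2$ and $s<0$, then shifting the Littlewood--Paley blocks gives
\begin{equation}\label{eq:scalingB}
\norm{f_\ell}_{B^s_p(\T_\ell)}\lesssim\ell^{1-\alpha-s+d/p}\norm f_{B^s_p(\T^d)} .
\end{equation}

\subsection*{Strategy of the proof}
We prove estimates for smooth drifts that depend only on $\inn F_\beta$, and pass to the limit at the end. The first idea comes from Zvonkin's transformation \cite{Zv}. We express $\nabla u$ in the frame $I+\nabla G_1F$ and obtain a linear equation for its coefficients. This equation contains only the distribution $\Xi=(1+\La)G_1F$, and all its products are classical for every $\beta>1-\alpha$. It replaces a paracontrolled expansion whose length would grow as $\beta\downarrow1-\alpha$.

For Gaussian drifts the same equation controls the Malliavin derivative of $\Xi$. We then use the Gaussian Poincar\'e inequality, following the spectral gap approach to singular SPDEs of \cite{LOTT,HS,BH}. In place of their induction over a model we use a continuity argument in the coupling constant.

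On large scales we use the two-scale expansion of \cite{BLP}. Lattice differences commute with $T_t$, and this lets us apply the expansion to test functions that are only bounded.

\section{The resolvent equation and the singular diffusion}\label{sec:res}
In this section $F\in C_b^\infty(\R^d)^d$, and no constant depends on $F$ unless this is indicated. Theorem~\ref{thm:res} solves the resolvent equation, and Theorem~\ref{thm:process} constructs the process of an enhanced drift.

The first lemma is an instance of stochastic sewing \cite{Le}, combined with a smoothing argument in the spirit of \cite{FP}. H\"older bounds on the drift part serve as a solution concept in \cite{ABM}.

\begin{lemma}\label{lem:sewing}
Let $\beta\in(-\alpha/2,0)$ and $N=\inn F_\beta$. For $t\leqslant1$ and all $x$,
\begin{equation}\label{eq:Z}
\E_x\abs{Z_t}^2\lesssim N^2t^{2\gamma},\qquad\E_x\sup_{s\leqslant1}\abs{Z_s}^2\lesssim N^2,\qquad\norm{(T_t-P_t)f}_\infty\lesssim Nt^\gamma\norm{\nabla f}_\infty .
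\end{equation}
If $\beta>1-\alpha$, then also
\begin{equation}\label{eq:close}
\norm{T_t-P_t}\lesssim Nt^{\kappa/\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Let $h_n=2^{-n}t$ and $Z^n=\sum_{k<2^n}\bF_{h_n}(X_{kh_n})$. Since $\bF_h=hF+o(h)$ uniformly, $Z^n\to Z_t$ in $L^2$. The difference $Z^{n+1}-Z^n$ is the sum of the $2^n$ terms
\[
\bF_{h_{n+1}}(X_{kh_n})+\bF_{h_{n+1}}(X_{kh_n+h_{n+1}})-\bF_{h_n}(X_{kh_n}).
\]
They are martingale differences, because $\bF_{2h}=\bF_h+T_h\bF_h$, and they are bounded by $3Nh_n^\gamma$. Hence $\norm{Z^{n+1}-Z^n}_{L^2}\lesssim N2^{n(1/2-\gamma)}t^\gamma$. Summing over $n$ gives the first bound. The second follows from the Markov property and Kolmogorov's criterion, as $2\gamma>1$. The third follows from $X_t=x+L_t+Z_t$.

For $f\in C_b^\infty$ we telescope:
\[
(T_t-P_t)f=\sum_{n\geqslant1}T_{t-2h_n}(T_{h_n}-P_{h_n})P_{h_n}f .
\]
Since $\norm{\nabla P_hf}_\infty\lesssim h^{-1/\alpha}\norm f_\infty$, the $n$-th term is bounded by $CNh_n^{\kappa/\alpha}\norm f_\infty$. This proves \eqref{eq:close}.
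\end{proof}

For the rest of the section, $\beta\in(1-\alpha,0)$. For vector fields $\Xi$ and $w$ let $(K\Xi)_{ij}=\partial_iR\,\Xi^j$ and
\[
Q_\Xi w:=K(w\cdot\Xi)-(K\Xi)w .
\]

\begin{lemma}\label{lem:comm}
Let $\theta\in(-\beta,1)$ and $p\in[1,\infty]$. Then $\norm{w\cdot\Xi}_{B^\beta_p}+\norm{Q_\Xi w}_{B^\theta_p}\lesssim\norm\Xi_\beta\norm w_{B^\theta_p}$.
\end{lemma}
\begin{proof}
The bound on the product is \eqref{eq:bony}. For $Q_\Xi$ it suffices to consider scalar $w$ and $\Xi$. We write
\[
Q_\Xi w=\big[K(w\para\Xi)-w\para K\Xi\big]+K(w\reso\Xi+w\arap\Xi)-(w\reso K\Xi+w\arap K\Xi).
\]
The second term lies in $B^{\theta+\kappa}_p$ because $\theta+\beta>0$. The third lies in $B^\theta_p$ because $K\Xi\in\calC^\kappa$. With $w_j=\sum_{i\leqslant j-2}\Delta_iw$, the first term is the sum over $j\geqslant1$ of the functions
\[
x\mapsto\int k_j(y)\big(w_j(x-y)-w_j(x)\big)\Delta_j\Xi(x-y)\,dy .
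\]
They are spectrally supported in annuli of size $2^j$. By Lemma~\ref{lem:kernel}, their $L^p$ norms are at most
\[
C2^{-j\alpha}\norm{\nabla w_j}_{L^p}\norm{\Delta_j\Xi}_\infty\lesssim2^{-j(\theta+\kappa)}\norm w_{B^\theta_p}\norm\Xi_\beta .\qedhere
\]
\end{proof}

We attach to $F$ the function $\phi=G_1F$, the matrix $A=I+\nabla\phi$ with $A_{ij}=\delta_{ij}+\partial_i\phi^j$, and
\begin{equation}\label{eq:Xi}
\Xi=\Xi(F):=(1+\La)\phi=F+F\cdot\nabla\phi=A^TF .
\end{equation}
Note that $\phi=R\,\Xi$ and $A=I+K\Xi$.

\begin{theorem}\label{thm:res}
Let $\theta\in(-\beta,1)$ and $p\in[1,\infty]$. There is $c>0$ such that on $\{\norm\Xi_\beta\leqslant c\}$ the map $\Xi\mapsto(1-Q_\Xi)^{-1}$ is bounded and Lipschitz with values in the operators on $B^\theta_p$. If $\Xi=\Xi(F)$ lies in this set and $g\in C_b^\infty$ (with $F$ and $g$ $\ell$-periodic if $p<\infty$), then
\begin{equation}\label{eq:formula}
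(1+\La)G_1g=g+w\cdot\Xi,\qquad w=(1-Q_\Xi)^{-1}Kg .
\end{equation}
In particular, for two drifts $F,F'$ with $\Xi(F)$ and $\Xi(F')$ small in $\calC^\beta$,
\begin{equation}\label{eq:resbound}
\norm{G_1g}_{\alpha+\beta}\lesssim\norm g_\infty,\qquad\norm{G_1g-G_1'g}_{\alpha+\beta}\lesssim\norm{\Xi(F)-\Xi(F')}_\beta\norm g_\infty .
\end{equation}
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:comm} and a Neumann series. For small $c$ we have $\norm{K\Xi}_\infty\leqslant1/2$, so $A$ is invertible. Let $u=G_1g$ and $w=A^{-1}\nabla u\in C_b^\infty$. Then $F\cdot\nabla u=A^TF\cdot w=w\cdot\Xi$, and therefore $(1+\La)u=g+w\cdot\Xi$. Applying $K$ gives
\[
w+(K\Xi)w=\nabla u=Kg+K(w\cdot\Xi),
\]
that is, $(1-Q_\Xi)w=Kg$. For \eqref{eq:resbound} take $p=\infty$ and $\theta\in(-\beta,\alpha-1)$. Then $\norm{Kg}_\theta\lesssim\norm g_\infty$.
\end{proof}

\begin{proposition}\label{prop:equiv}
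There is $c>0$ such that $\inn F_\beta\simeq\norm{\Xi(F)}_\beta$ whenever one of the two quantities is at most $c$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:kernel}, $\norm\Xi_\beta\simeq\norm\phi_{\alpha+\beta}$. Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\bF_t=\phi-T_t\phi+\int_0^tT_s\phi\,ds .
\end{equation}
Suppose first that $N=\inn F_\beta$ is small. From $\phi=\int_0^\infty e^{-t}\bF_tdt$ we get $\norm\phi_\infty\lesssim N$. By \eqref{eq:dynkin} and \eqref{eq:Z},
\[
\norm{\phi-P_h\phi}_\infty\lesssim Nh^\gamma(1+\norm{\nabla\phi}_\infty),\qquad h\leqslant1 .
\]
Take $h=C_02^{-j\alpha}$ with $C_0$ so large that $\norm{P_h\Delta_j\phi}_\infty\leqslant\frac12\norm{\Delta_j\phi}_\infty$ for $j\geqslant0$. Then $\norm{\Delta_j\phi}_\infty\lesssim\norm{\phi-P_h\phi}_\infty$. For the finitely many $j$ with $h>1$ or $j=-1$ we use the bound on $\norm\phi_\infty$. This yields $\norm\phi_{\alpha+\beta}\lesssim N(1+\norm\phi_{\alpha+\beta})$, and the last term can be absorbed.

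Suppose now that $\epsilon=\norm\phi_{1+\kappa}$ is small, so that $\norm{\nabla\phi}_\infty\leqslant1/2$. Since $\gen(\mathrm{id}+\phi)=\phi$, the process
\[
M_t=(\mathrm{id}+\phi)(X_t)-(\mathrm{id}+\phi)(x)-\int_0^t\phi(X_s)ds
\]
is a martingale. For $\alpha=2$ its integrand is bounded. For $\alpha<2$ it is a compensated Poisson integral with integrand bounded by $\frac32\abs y$. We split that integral at $\abs y=t^{1/\alpha}$ and apply the Burkholder--Davis--Gundy inequality, using $1<1+\kappa<\alpha$:
\[
\E_x\abs{M_t}^{1+\kappa}\lesssim\Big(t\int_{\abs y\leqslant t^{1/\alpha}}\abs y^2\mu(dy)\Big)^{\frac{1+\kappa}2}+t\int_{\abs y>t^{1/\alpha}}\abs y^{1+\kappa}\mu(dy)\lesssim t^\gamma .
\]
As $\mathrm{id}+\phi$ is bi-Lipschitz, in both cases $\E_x\abs{X_t-x}^{1+\kappa}\lesssim t^\gamma$ for $t\leqslant1$. Taylor's formula gives $T_t\phi(x)-\phi(x)=\nabla\phi(x)^T\bF_t(x)+O(\epsilon t^\gamma)$. By \eqref{eq:dynkin} we conclude that $\abs{\bF_t(x)}\leqslant\frac12\abs{\bF_t(x)}+C\epsilon t^\gamma$.
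\end{proof}

We fix $c_*(\beta)>0$ small enough for \eqref{eq:resbound} and Proposition~\ref{prop:equiv}.

\begin{theorem}\label{thm:process}
Let $\beta\in(1-\alpha,0)$ and $(F^m)\subset C^\infty(\T^d)^d$.
\begin{enumerate}
\item[(i)] If for some $\ell\geqslant1$ the sequence $\Xi(F^m_\ell)$ is Cauchy in $\calC^\beta$ with norms at most $c_*(\beta)$, then $(F^m)$ is $\beta$-admissible.
\item[(ii)] If $(F^m)$ is $\beta$-admissible with limit $\bF$, then $\norm{T_t^m-T_t}\to0$ for every $t>0$, where $(T_t)$ is a Markov semigroup that depends only on $\bF$. For every starting point, $X^m$ converges in law in Skorokhod space to a Markov process $X$ with semigroup $(T_t)$. It can be realized as $X=x+Z+L$ with a continuous process $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume the hypothesis of (i). By Proposition~\ref{prop:equiv} and \eqref{eq:scaling}, $\inn{F^m}_\beta$ is bounded. By \eqref{eq:resbound} and scaling, $G^m_\lambda$ is Cauchy in operator norm for $\lambda=\ell^\alpha$. The series $G_{\lambda'}=\sum_{n\geqslant0}(\lambda-\lambda')^nG_\lambda^{n+1}$ extends this to all $\lambda'\in(0,2\lambda)$. For $h\leqslant1$ and $s\leqslant t\wedge1$, Lemma~\ref{lem:sewing} gives, uniformly in $m$,
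\[
\norm{T^m_{t+h}-T^m_t}\leqslant2\norm{T_s^m-P_s}+\norm{(T_h^m-1)P_s}\lesssim s^{\kappa/\alpha}+(h/s)^{1/\alpha}.
\]
Take any $m_n,m_n'\to\infty$, points $x_n$ and functions $\norm{f_n}_\infty\leqslant1$. The functions $t\mapsto(T_t^{m_n}-T_t^{m_n'})f_n(x_n)$ are bounded and locally equicontinuous on $(0,\infty)$, and their Laplace transforms tend to $0$ on $(0,2\lambda)$. By Arzel\`a--Ascoli and uniqueness of Laplace transforms they tend to $0$ pointwise. Thus $T_t^m$ is Cauchy in operator norm, and the finite dimensional distributions of $X^m$ converge.

By \eqref{eq:Z}, the processes $Z^m$ are tight in the space of continuous paths and bounded in $L^2$ at fixed times. Hence $X^m=x+Z^m+L$ converges in law, and the limit has the stated form. By uniform integrability $\bF^m_t(x)=\E_x[X^m_t-x]$ converges. This proves (i).

Now let $(F^m)$ be $\beta$-admissible and $\beta'\in(1-\alpha,\beta)$. By \eqref{eq:scaling} and Proposition~\ref{prop:equiv}, $\norm{\Xi(F_\ell^m)}_\beta\lesssim\ell^{-\kappa}$ for large $\ell$. The functions $R\,\Xi(F^m_\ell)$ are Laplace transforms of mean displacements, so they converge pointwise. They are bounded in $\calC^{\alpha+\beta}(\T_\ell)$, so they converge in $\calC^{\alpha+\beta'}$. The hypothesis of (i) therefore holds with $\beta'$, and the above applies. Finally, interlacing two admissible sequences with the same limit $\bF$ gives an admissible sequence. So $(T_t)$ depends only on $\bF$.
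\end{proof}

The same compactness argument shows that every sequence with bounded $\inn{F^m}_\beta$ has a $\beta$-admissible subsequence.

\section{Enhancing deterministic and Gaussian drifts}\label{sec:enh}
In this section we verify Definition~\ref{def:enh}, first for the drifts that were treated earlier and then for Gaussian drifts.

\begin{proposition}\label{prop:det}
\begin{enumerate}
\item[(i)] Let $b\in(1-\alpha,0)$ and $F\in\calC^b(\T^d)^d$. If $b>(1-\alpha)/2$ or $\nabla\cdot F=0$, then the mollifications of $F$ are $\beta$-admissible for every $\beta\in(1-\alpha,b)$.
\item[(ii)] Let $b\in(\frac{2-2\alpha}3,\frac{1-\alpha}2]$, and let smooth periodic $F^m$ converge in the space of enhanced distributions of regularity $b$ of \cite{KP23}. Then $(F^m)$ is $\beta$-admissible for every $\beta\in(1-\alpha,b)$, and $X$ is the martingale solution considered there.
\end{enumerate}
\end{proposition}
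\begin{proof}
(i) We may take $\beta$ close to $b$. In both cases $\norm{F\cdot\nabla u}_\beta\lesssim\norm F_\beta\norm u_{\alpha+\beta}$ by \eqref{eq:bony}. In the divergence-free case this uses $F\reso\nabla u=\nabla\cdot(F\reso u)$ and $2\beta+\alpha>0$. So for small $\norm F_\beta$ the equation $\Xi=F+F\cdot\nabla R\,\Xi$ is solved by a contraction, and $\Xi$ is Lipschitz in $F$. By \eqref{eq:scalingB}, Theorem~\ref{thm:process}(i) applies for large $\ell$.

(ii) Convergence in the space of \cite{KP23} implies convergence in the space of enhanced drifts of \cite[Definition 3.5]{KP22}. We use two results of \cite[Sections 3 and 4]{KP22}. First, for $\theta<\alpha+b$ close to $\alpha+b$, the solution of $(\partial_t+\gen)u=F^j$, $u(T)=0$, lies in $C^{\theta/\alpha}([0,T],L^\infty)$ and depends continuously on the enhanced drift. Second, the martingale solution is the weak limit of the solutions with smooth drifts. For smooth drifts $u(t)=-\bF^j_{T-t}$, so the claim follows with $\beta=\theta-\alpha$.
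\end{proof}

\begin{theorem}\label{thm:gauss}
Let $b\in(1-\alpha,0)$. If $d=1$, assume also $b>1/4-\alpha/2$. Let $F$ be a centered stationary Gaussian vector field on $\T^d$ whose covariance matrix $\mathsf C$ satisfies
\[
\mathsf C(x)=\mathsf C(-x),\qquad\abs{\hat{\mathsf C}(k)}\lesssim(1+\abs k)^{-d-2b}.
\]
Let $\varphi\in C_c^\infty(\R^d)$ be real and even with $\varphi(0)=1$, and let $F^m$ be the image of $F$ under the Fourier multiplier $\varphi(2^{-m}\cdot)$. Then almost surely $(F^m)$ is $\beta$-admissible for every $\beta\in(1-\alpha,b)$. The limit does not depend on $\varphi$, up to null sets.
\end{theorem}

This covers fields with independent components as well as gradients of scalar Gaussian fields. No counterterm is needed.

\begin{proof}
We only use that the multipliers $\varphi_m$ are real, even, finitely supported and uniformly bounded, with $\abs{\varphi_m(k)-1}\lesssim2^{-m/2}\abs k$. These properties survive when two sequences of mollifiers are interlaced, which gives the last claim.

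\emph{Step 1: parameters.} The assumptions imply $2b+\alpha-1>-d/2$ in every dimension. It suffices to treat a fixed $\beta$ so close to $b$ that $\kappa>0$ and $\kappa+\beta>-d/2$. Choose $\beta<\beta_1<b'<b$ and then
\[
s\in\big(\max(-\kappa,b'),\,\min(0,b'+d/2)\big),\qquad\frac dp:=s-b',\qquad\theta:=s+\alpha-1 .
\]
Then $p\in(2,\infty)$, $\theta\in(-\beta,1)$ and $\kappa':=\theta-d/p=b'+\alpha-1\in(0,1)$. Also $H^{b'+d/2}\subset B^s_p\subset\calC^{b'}$. Fix $q\geqslant2$ with $d/q<\min(\beta_1-\beta,\kappa')$, and set $\epsilon=(b-b')/4$.

We may write $F$ as the image of a vector valued white noise under the multiplier $\hat{\mathsf C}^{1/2}$. Let $\ell$ be a power of $2$ and $z\in[0,1]$. For $\norm h_{L^2(\T^d)}\leqslant1$, let $h^m$ be the derivative of $zF^m_\ell$ with respect to the noise in the direction $h$, and set $h^{-1}=0$. By \eqref{eq:scalingB},
\begin{equation}\label{eq:CM}
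\norm{h^m-h^{m-1}}_{B^s_p(\T_\ell)}\lesssim\ell^{-\kappa'}2^{-2\epsilon m},\qquad m\geqslant0 .
\end{equation}

\emph{Step 2: the derivative of $\Xi$.} On finite dimensional spaces of trigonometric polynomials, $F\mapsto\Xi(F)$ is smooth by the implicit function theorem. Differentiating $(1-\gen)\phi=F$ in a direction $f$ gives $\dot\phi=G_1(A^Tf)$. If $\norm\Xi_\beta$ is small, \eqref{eq:formula} yields, componentwise,
\[
\dot\Xi=g+w\cdot\Xi,\qquad g=(I+K\Xi)^Tf,\qquad w=(1-Q_\Xi)^{-1}Kg .
\]
Since $s+\kappa>0$, the elements $g\in B^s_p$ and $w\in B^\theta_p\subset\calC^{\kappa'}$ are bounded linear functions of $f\in B^s_p$, and these linear maps are Lipschitz in $\Xi\in\calC^\beta$. By \eqref{eq:bony}, $w\reso\Xi+w\arap\Xi\in B^{\theta+\beta}_p\subset\calC^{\kappa'+\beta}$. We also use the standard estimate
\[
\norm{\Delta_j(w\para\Xi)-w\Delta_j\Xi}_\infty\lesssim2^{-j(\kappa'+\beta)}\norm w_{\kappa'}\norm\Xi_\beta
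\]
from \cite[Section 2]{GIP}. Since $\kappa'+\beta>b'$, we arrive at
\begin{equation}\label{eq:deriv}
\Delta_j\dot\Xi=w\cdot\Delta_j\Xi+\varrho_j,\qquad\norm w_\infty+\sup_j2^{jb'}\norm{\varrho_j}_\infty\lesssim\norm f_{B^s_p}.
\end{equation}
In these norms $w$ and $(\varrho_j)$ are again linear in $f$ and Lipschitz in $\Xi$.

\emph{Step 3: a gradient bound.} Fix $m_0$. Let $\Xi^m=\Xi(zF_\ell^m)$, $\Xi^{-1}=0$ and $Y^m=2^{\epsilon m}(\Xi^m-\Xi^{m-1})$. On $E=\{0,\dots,m_0\}\times\{j\geqslant-1\}\times\T_\ell$ define
\[
\bY(m,j,x)=2^{j\beta_1}\Delta_jY^m(x),\qquad\calN=\norm\bY_{L^q(E)} .
\]
These are functions of finitely many independent standard Gaussian variables, and $\mathrm D$ denotes the gradient in those variables. Since $B^{\beta_1}_{q,q}\subset\calC^\beta$,
\begin{equation}\label{eq:Ncontrols}
\sum_m\norm{Y^m}_\beta^q\lesssim\calN^q,\qquad\norm{\Xi^m}_\beta\lesssim\norm{\Xi^m}_{B^{\beta_1}_{q,q}}\lesssim\calN .
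\end{equation}
Choose $c_1>0$ so small that $\calN\leqslant2c_1$ implies both the smallness needed in Step 2 and $\norm{\Xi^m}_\beta\leqslant c_*(\beta)$. On this event we apply \eqref{eq:deriv} with $f=h^m$ and $f=h^{m-1}$. In the obvious notation, the derivative of $\Delta_jY^m$ in the direction $h$ is
\[
w^m\cdot\Delta_jY^m+2^{\epsilon m}(w^m-w^{m-1})\cdot\Delta_j\Xi^{m-1}+2^{\epsilon m}(\varrho_j^m-\varrho_j^{m-1}).
\]
We use \eqref{eq:CM} and the Lipschitz bounds, and take the supremum over $h$. With $\mathsf a_m=2^{-\epsilon m}+\norm{Y^m}_\beta$ this gives
\[
\abs{\mathrm D\Delta_jY^m(x)}\lesssim\ell^{-\kappa'}\Big(\abs{\Delta_jY^m(x)}+\mathsf a_m\abs{\Delta_j\Xi^{m-1}(x)}+\mathsf a_m2^{-jb'}\Big).
\]
By \eqref{eq:Ncontrols} and $\beta_1<b'$, we obtain
\begin{equation}\label{eq:grad}
\abs{\mathrm D\calN}\leqslant\norm[\big]{\,\abs{\mathrm D\bY}\,}_{L^q(E)}\leqslant\vartheta_\ell:=C\ell^{d/q-\kappa'}\qquad\text{on }\{\calN\leqslant2c_1\}.
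\end{equation}
The constant does not depend on $m_0$ or $z$, and $\vartheta_\ell\to0$ as $\ell\to\infty$.

\emph{Step 4: continuity in $z$.} Let $\zeta$ equal $1$ on $[0,c_1]$, vanish on $[2c_1,\infty)$ and be affine in between. Fix $x\in\T_\ell$. The reflection $F_\ell\mapsto-F_\ell(2x-\cdot)$ preserves the law of $F_\ell$ and commutes with the mollifiers. Since $L$ is symmetric, it maps $\Xi^m$ to $-\Xi^m(2x-\cdot)$. It therefore preserves $\calN$ and changes the sign of $\bY(m,j,x)$. Hence $\E[\zeta(\calN)\bY]=0$ at every point of $E$.

The Gaussian Poincar\'e inequality states that $\E\abs{U-\E U}^q\leqslant C_q\E\abs{\mathrm DU}^q$ for locally Lipschitz $U$, with $C_q$ independent of the dimension \cite{Pi}. We apply it to $U=\zeta(\calN)\bY$ and integrate over $E$. By \eqref{eq:grad}, $\norm{\,\abs{\mathrm DU}\,}_{L^q(E)}\leqslant3\vartheta_\ell$. We also apply it with exponent $2$ to $\calN\wedge c_1$. The two results are
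\[
\E[\calN^q;\,\calN\leqslant c_1]\lesssim\vartheta_\ell^q,\qquad\operatorname{Var}(\calN\wedge c_1)\lesssim\vartheta_\ell^2 .
\]
The function $\mathsf m(z)=\E[\calN\wedge c_1]$ is continuous with $\mathsf m(0)=0$. Suppose that $\mathsf m(z)=c_1/2$ for some $z$. For large $\ell$, the variance bound gives $\p(c_1/4\leqslant\calN\leqslant3c_1/4)\geqslant1/2$, and this contradicts the moment bound. Hence $\mathsf m(1)<c_1/2$, and at $z=1$ Chebyshev's inequality gives $\p(\calN\geqslant c_1)\lesssim\vartheta_\ell^2$.

Now let $m_0\to\infty$ and then $\ell\to\infty$. Almost surely there is an $\ell$ such that $\calN\leqslant c_1$ for all $m_0$. For this $\ell$, by \eqref{eq:Ncontrols}, the sequence $\Xi(F_\ell^m)$ is Cauchy in $\calC^\beta$ with norms at most $c_*(\beta)$. Theorem~\ref{thm:process}(i) concludes the proof.
\end{proof}

\begin{remark}\label{rem:necessary}
For $d\geqslant2$ and $\beta\in(1-\alpha,(1-\alpha)/2)$, one cannot replace $\inn F_\beta$ by $\norm F_\beta$. Let $f^\epsilon=\epsilon\,(\cos(2\pi x_2),\sin(2\pi x_2),0,\dots,0)$. For small $\epsilon$ a Neumann series shows that its invariant density is $1-c\,\epsilon\cos(2\pi x_2)+O(\epsilon^2)$ with $c>0$. The first component of its mean under this density is $-c\,\epsilon^2/2+O(\epsilon^3)$. Take $F^m=m^{\alpha-1}f^{\epsilon_m}(m\,\cdot)$ with $\epsilon_m=m^{-\kappa}/\log m$. Then $F^m\to0$ in $\calC^\beta$, while the effective velocities are of size $m^{\alpha-1}\epsilon_m^2\to\infty$.
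\end{remark}

\section{The invariant measure and the Poisson equation}\label{sec:inv}
In this section and the next, $\beta\in(1-\alpha,0)$ and $F$ is a smooth $1$-periodic drift with $\inn F_\beta\leqslant N$. All constants depend only on $N$, $\beta$, $d$ and the law of $L$.

\begin{lemma}\label{lem:doeblin}
There are $t_0>0$ and $c_0\in(0,1)$ such that $\norm{T_{t_0}(x,\cdot)-T_{t_0}(y,\cdot)}_{TV}\leqslant2-2c_0$ whenever $\abs{x-y}\leqslant\sqrt d$.
\end{lemma}
\begin{proof}
Choose $\rho_0$ such that $p_1$ is bounded below on $B(0,3\rho_0)$, and let $\rho=\rho_0h^{1/\alpha}$. If $\abs{x-z}\leqslant2\rho$, then $P_h(x,\cdot)$ dominates $c$ times the uniform law on $B(z,\rho)$, with $c>0$ independent of $h$. By \eqref{eq:close} we can fix $h$ with $\norm{T_h-P_h}\leqslant c/4$. Then
\[
T_h(x,B(z,\rho))\geqslant c/2\quad\text{if }\abs{x-z}\leqslant2\rho,\qquad\norm{T_h(x,\cdot)-T_h(y,\cdot)}_{TV}\leqslant2-c\quad\text{if }x,y\in B(z,\rho).
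\]
Let $n\geqslant\sqrt d/\rho$. Following a chain of balls, the first bound shows that the process started at $x$ or at $y$ lies in $B(x,\rho)$ at time $nh$ with probability at least $(c/2)^n$. Two independent copies both do so with probability at least $(c/2)^{2n}$. The second bound then gives the claim with $t_0=(n+1)h$.
\end{proof}

An operator is called \emph{lattice invariant} if it commutes with the translations by $\Z^d$. Let $\tau_if=f(\cdot+e_i)$ and $\dd_i=\tau_i-1$, and let $\dd^a=\prod_i\dd_i^{a_i}$. The function
\[
\delta(t):=\max_i\norm{\dd_iT_t}
\]
is nonincreasing and at most $2$. Since $\dd_i$ commutes with $T_t$, we have $\norm{\dd^aT_t}\leqslant\delta(t/\abs a)^{\abs a}$.

\begin{theorem}\label{thm:ergodic}
The projection of $X$ to $\T^d$ has a unique invariant probability measure $\pi$, and for periodic $f$,
\begin{equation}\label{eq:gap}
\norm{T_tf-\langle f\rangle_\pi}_\infty\leqslant Ce^{-ct}\norm f_\infty .
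\end{equation}
Moreover, $\delta(t)\lesssim t^{-1/2}$.
\end{theorem}
\begin{proof}
For periodic $f$, Lemma~\ref{lem:doeblin} gives $\osc(T_{t_0}f)\leqslant(1-c_0)\osc(f)$. This implies the first claim. For the second we use the argument behind the zero-two law of \cite{OS}. Fix $i$, and let $U(x,\cdot)$ be the measure $T_{t_0}(x,\cdot)\wedge T_{t_0}(x+e_i,\cdot)$, scaled down to mass $c_0$. The kernel $U$ is lattice invariant, $U\leqslant T_{t_0}$ and $\tau_i^{-1}U\leqslant T_{t_0}$. Therefore
\begin{equation}\label{eq:split}
T_{t_0}=BU+V,\qquad B=\tfrac12(1+\tau_i^{-1}),
\end{equation}
with a nonnegative kernel $V$ of mass $1-c_0$. Since $B$ commutes with $U$ and $V$, we get $T_{nt_0}=\sum_kB^kW_k$ with nonnegative kernels $W_k$ of mass $\binom nkc_0^k(1-c_0)^{n-k}$. The binomial weights give $\norm{\dd_iB^k}\lesssim(1+k)^{-1/2}$. Hence $\norm{\dd_iT_{nt_0}}\lesssim n^{-1/2}$.
\end{proof}

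We define the effective velocity and the corrector by
\[
v=\langle F\rangle_\pi=\langle\bF_1\rangle_\pi,\qquad\chi=\int_0^\infty T_t(F-v)\,dt=\sum_{n\geqslant0}T_n(\bF_1-v).
\]
Then $-\gen\chi=F-v$ and $\bF_t-tv=\chi-T_t\chi$. The map $\Phi=\mathrm{id}+\chi$ satisfies $\gen\Phi=v$. With $\chi_y(x)=\chi(x+y)-\chi(x)$ we set
\begin{equation}\label{eq:coeff}
\begin{aligned}
\sigma&=\nabla\Phi^T\nabla\Phi,&D&=\langle\sigma\rangle_\pi&&(\alpha=2),\\
\sigma&=\int\big[(y+\chi_y)^{\otimes2}-y^{\otimes2}\big]\mu(dy),&\Sigma&=\langle\sigma\rangle_\pi&&(\alpha<2).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:poisson}
We have $\abs v\leqslant N$, $\norm\chi_{\alpha+\beta}\lesssim1$ and
\begin{equation}\label{eq:meansquare}
\E_x\sup_{t\leqslant T}\abs{Z_t-tv}^2\lesssim1+T .
\end{equation}
If $\alpha=2$, then $cI\leqslant D\leqslant CI$, and the centered solution of $-\gen\eta=\frac12(\sigma-D)$ satisfies $\norm\eta_{\alpha+\beta}\lesssim1$.
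\end{proposition}
\begin{proof}
By \eqref{eq:gap}, $\norm\chi_\infty\lesssim1$. The sequence $Z_n-nv+\chi(X_n)$ is a martingale whose increments are bounded in $L^2$ by \eqref{eq:Z}. Doob's inequality gives \eqref{eq:meansquare} at integer times, and the second bound in \eqref{eq:Z} controls the times in between.

Choose $\ell=\ell(N)$ with $\norm{\Xi(F_\ell)}_\beta\leqslant c_*(\beta)$, and let $\lambda=\ell^\alpha$. Undoing the scaling in \eqref{eq:Xi} and \eqref{eq:resbound} gives $\norm{G_\lambda F}_{\alpha+\beta}\lesssim1$ and $\norm{G_\lambda g}_{\alpha+\beta}\lesssim\norm g_\infty$. The bound on $\chi$ follows from $\chi=G_\lambda F+G_\lambda(\lambda\chi-v)$. In particular $\sigma$ is bounded. The bound on $\eta$ follows in the same way from \eqref{eq:gap} and $\eta=G_\lambda(\lambda\eta+\frac12(\sigma-D))$.

For $\alpha=2$, the process $\Phi(X_t)-tv$ is a martingale with bracket $\int_0^t\sigma(X_s)ds$. Therefore
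\[
t_0\,\xi\cdot D\xi=\int_{\T^d}\operatorname{Var}_x\big(\xi\cdot\Phi(X_{t_0})\big)\pi(dx).
\]
Since $\Phi(y-e_i)=\Phi(y)-e_i$, the decomposition \eqref{eq:split} shows that each of these variances is at least $c_0\xi_i^2/4$, for every $i$.
\end{proof}

\section{Two-scale expansion in total variation}\label{sec:tv}
In this section we prove \eqref{eq:llt} and its optimality for smooth drifts, uniformly in $\inn F_\beta\leqslant N$. Let $q_t=p_t$ for $\alpha<2$, and let $q_t$ be the centered Gaussian density with covariance $tD$ for $\alpha=2$. We set
\[
\bar T_t(x,dy)=q_t(y-x-tv)\,dy,\qquad\bar T^\pi_t(x,dy)=q_t(y-x-tv)\,\pi(dy),
\]
and write $\bar\gen$ for the generator of $(\bar T_t)$. By Lemma~\ref{lem:kernel} and Proposition~\ref{prop:poisson}, $\norm{\partial^aq_t}_{L^1}\lesssim t^{-\abs a/\alpha}$. Consequently $\norm{\dd^a\bar T_t}\lesssim(1+t)^{-\abs a/\alpha}$. Let $k=2$ for $\alpha<2$ and $k=3$ for $\alpha=2$, so that $r=k/\alpha-1$. For $g\in C_b^\infty$ let
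\[
Jg=g\circ\Phi\quad(\alpha<2),\qquad Jg=g\circ\Phi+\eta:(\nabla^2g)\circ\Phi\quad(\alpha=2).
\]

\begin{lemma}\label{lem:twoscale}
There are lattice invariant operators $S_a,S_a'$ with norms at most $C$ such that
\[
J-1=\sum_{1\leqslant\abs a\leqslant2}S_a'\partial^a,\qquad\mathscr R:=\gen J-J\bar\gen=\sum_{k\leqslant\abs a\leqslant4}S_a\partial^a .
\]
Moreover,
\begin{equation}\label{eq:duhamel}
T_tg-\bar T_tg=T_t(1-J)g+(J-1)\bar T_tg+\int_0^tT_{t-s}\mathscr R\bar T_sg\,ds .
\end{equation}
\end{lemma}
\begin{proof}
The form of $J-1$ follows from $g\circ\Phi-g=\int_0^1\chi\cdot\nabla g(\cdot+u\chi)du$. For $\alpha<2$, the identity $\gen\Phi=v$ gives
\begin{align}
\mathscr Rg&=\int\big[g(\Phi+y+\chi_y)-g(\Phi+y)-\nabla g(\Phi)\cdot\chi_y\big]\mu(dy)\notag\\
&=\int\int_0^1\int_0^1\chi_y\cdot\nabla^2g\big(\Phi+u'(y+u\chi_y)\big)(y+u\chi_y)\,du'\,du\,\mu(dy).\label{eq:R}
\end{align}
Here $\abs{\chi_y}(\abs y+\abs{\chi_y})\lesssim\abs y^2\wedge\abs y$, which is $\mu$-integrable because $1<\alpha<2$. For $\alpha=2$ we have $\gen(g\circ\Phi)=(\bar\gen g)\circ\Phi+\frac12(\sigma-D):(\nabla^2g)\circ\Phi$. The equation for $\eta$ then gives
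\[
\mathscr Rg=\sum_{i,j}\Big[\tfrac12\eta_{ij}(\sigma-D):(\nabla^2\partial_{ij}g)\circ\Phi+\nabla\eta_{ij}\cdot\nabla\big((\partial_{ij}g)\circ\Phi\big)\Big].
\]
The coefficients are bounded by Proposition~\ref{prop:poisson}. Finally, \eqref{eq:duhamel} follows by differentiating $s\mapsto T_{t-s}J\bar T_sg$.
\end{proof}

Let $\omega$ be the convolution of a probability density in $C_c^\infty$ with four copies of $\mathbf 1_{[-1,0]^d}$, and let $\Pi f=\omega*(f\pi)$. Since $\sum_{n\in\Z^d}\omega(\cdot+n)=1$, $\Pi$ is a Markov kernel and $\Pi f=\langle f\rangle_\pi$ for periodic $f$. A derivative $\partial_i$ turns one factor $\mathbf 1_{[-1,0]^d}$ into $\dd_i$ applied to the surface measure of a face. Hence
\begin{equation}\label{eq:spline}
\partial^a\Pi=\dd^a\Pi_a,\qquad\abs a\leqslant4,
\end{equation}
with lattice invariant operators $\Pi_a$ of norm at most $C$.

For smooth $h$, Sobolev embedding bounds $\sum_{n\in\Z^d}\sup_{\abs{y-n}\leqslant C}\abs{\nabla h(y)}$ by the $L^1$ norms of the derivatives of orders $1,\dots,d+1$. As $\pi$ gives mass one to each unit cell, with $\check\omega=\omega(-\,\cdot)$ we get
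\begin{equation}\label{eq:sobolev}
\abs[\Big]{\int h\,(d\pi-dy)}+\abs[\Big]{\int\abs h\,(d\pi-dy)}+\int\abs{h*\check\omega-h}\,d\pi\lesssim\sum_{1\leqslant\abs a\leqslant d+1}\norm{\partial^ah}_{L^1}.
\end{equation}
In particular, $\norm{\bar T_t\Pi-\bar T_t^\pi}\lesssim t^{-1/\alpha}$ for $t\geqslant1$.

\begin{lemma}\label{lem:average}
We have $\norm{T_t(1-\Pi)}\lesssim e^{-ct}+\delta(t/2)$.
\end{lemma}
\begin{proof}
Let $S$ be a lattice invariant signed kernel with $\sup_x\int(1+\abs{y-x})\abs S(x,dy)\leqslant C$. We fold it into the cell of the starting point:
\[
S^\circ f(x)=\int f(y-\lfloor y\rfloor+\lfloor x\rfloor)\,S(x,dy).
\]
The kernel $S^\circ$ agrees with $S$ on periodic functions, and $\norm{S^\circ}$ is the norm of $S$ on periodic functions. Telescoping along a fixed lattice path from $0$ to $\lfloor y\rfloor-\lfloor x\rfloor$ gives $S-S^\circ=\sum_iS_i\dd_i$, with lattice invariant $S_i$ of norm at most $C'$.

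Let $W=1-\Pi$. By \eqref{eq:gap} we can fix $s$ such that $V=(T_s-\Pi)^\circ$ has norm at most $1/2$. Both $T_sW$ and $WV$ map a periodic $f$ to $T_sf-\langle f\rangle_\pi$. So $(T_sW-WV)^\circ=0$, and hence $T_sW=WV+\sum_iS_i\dd_i$. Since $\dd_i$ commutes with $S_i$ and $T_t$,
\[
\norm{T_{t+s}W}\leqslant\tfrac12\norm{T_tW}+C\delta(t).
\]
Iterating $\lfloor t/(2s)\rfloor$ times proves the claim.
\end{proof}

\begin{theorem}\label{thm:tv}
For $t\geqslant1$ we have $\delta(t)\lesssim t^{-1/\alpha}$ and $\norm{T_t-\bar T_t\Pi}+\norm{T_t-\bar T_t^\pi}\lesssim t^{-r}$.
\end{theorem}
\begin{proof}
Let $e(t)=\norm{T_t-\bar T_t\Pi}$. We apply \eqref{eq:duhamel} to $g=\Pi f$ and obtain
\begin{equation}\label{eq:error}
T_t-\bar T_t\Pi=T_t(1-\Pi)+T_t(1-J)\Pi+(J-1)\bar T_t\Pi+\int_0^tT_{t-s}\mathscr R\bar T_s\Pi\,ds .
\end{equation}
By Lemma~\ref{lem:twoscale} and \eqref{eq:spline}, the integrand is $\sum_aT_{t-s}S_a\dd^a\bar T_s\Pi_a$. The factor $\dd^a$ commutes with all the others, so it may act on either semigroup. Thus
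\begin{equation}\label{eq:integrand}
\norm{T_{t-s}\mathscr R\bar T_s\Pi}\lesssim\min\big\{\delta((t-s)/4)^k,\,(1+s)^{-k/\alpha}\big\}.
\end{equation}
By the same argument and Lemma~\ref{lem:average}, the first three terms of \eqref{eq:error} have norm at most $C(\delta(t/2)+t^{-1/\alpha})$. Splitting the integral at $t/2$, we find
\begin{equation}\label{eq:ebound}
e(t)\lesssim\delta(t/2)+t^{-r}+\int_0^{t/2}\min\big\{\delta(t/8)^k,(1+s)^{-k/\alpha}\big\}ds,
\end{equation}
where we used $r\leqslant1/\alpha$. Since $k>\alpha$, Theorem~\ref{thm:ergodic} shows that $e(t)\to0$, uniformly in $F$. Next,
\[
\dd_iT_{2t}=\dd_iT_t(T_t-\bar T_t\Pi)+T_t\dd_i\bar T_t\Pi .
\]
Hence $\delta(2t)\leqslant\frac14\delta(t)+Ct^{-1/\alpha}$ for all $t$ beyond a uniform threshold. Induction over dyadic times gives $\delta(t)\lesssim t^{-1/\alpha}$. Inserting this in \eqref{eq:ebound} yields $e(t)\lesssim t^{-r}$. The bound for $\bar T^\pi_t$ follows from \eqref{eq:sobolev}.
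\end{proof}

\begin{proposition}\label{prop:optimal}
If $\alpha<2$, then uniformly in $x$ and $F$,
\begin{equation}\label{eq:exact}
\lim_{t\to\infty}t^r\norm{T_t(x,\cdot)-\bar T^\pi_t(x,\cdot)}_{TV}=\tfrac12\norm{\Sigma:\nabla^2p_1}_{L^1}.
\end{equation}
If $\alpha=2$, then for $t\geqslant1$,
\begin{equation}\label{eq:lower}
\norm{T_t-\bar T_t^\pi}\geqslant c\,t^{-1/2}\sup_{x,x'}\abs{\chi(x)-\chi(x')}-Ct^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\alpha<2$. The first three terms of \eqref{eq:error} are $O(t^{-1/\alpha})=o(t^{-r})$. By \eqref{eq:integrand}, the integrand is $O(t^{-2/\alpha})$ on all of $[0,t]$. Fix $\epsilon>0$, and let $s\in[\epsilon t,(1-\epsilon)t]$ and $\norm f_\infty\leqslant1$. The matrix field $H=\nabla^2\bar T_s\Pi f$ satisfies $\norm H_\infty\lesssim_\epsilon t^{-2/\alpha}$ and $\norm{\nabla H}_\infty\lesssim_\epsilon t^{-3/\alpha}$. Freezing $H$ at the point $x$ in \eqref{eq:R} gives
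\[
\norm[\big]{\mathscr R\bar T_s\Pi f-\tfrac12\sigma:H}_\infty\lesssim_\epsilon t^{-2/\alpha}\int(\abs y^2\wedge\abs y)\min\{1,t^{-1/\alpha}(1+\abs y)\}\mu(dy)=o(t^{-2/\alpha}).
\]
By Theorem~\ref{thm:tv}, replacing $T_{t-s}$ by $\bar T_{t-s}\Pi$ costs $o(t^{-2/\alpha})$. Also $\Pi(\sigma:H)=\Sigma:H+O(\norm{\nabla H}_\infty)$. So the integrand equals $\frac12\Sigma:\nabla^2\bar T_t\Pi f+o(t^{-2/\alpha})$ for these $s$. Letting $t\to\infty$ and then $\epsilon\to0$, we obtain
\[
\norm[\big]{T_t-\bar T_t\Pi-\tfrac t2\,\Sigma:\nabla^2\bar T_t\Pi}=o(t^{-r}).
\]
Now \eqref{eq:exact} follows from \eqref{eq:sobolev} and $t\norm{\Sigma:\nabla^2p_t}_{L^1}=t^{-r}\norm{\Sigma:\nabla^2p_1}_{L^1}$.

Let $\alpha=2$. Fix $x,x'\in[0,1]^d$ and write $[h]=h(x)-h(x')$. By Theorem~\ref{thm:tv}, $\abs{[T_sh]}\lesssim(1+s)^{-1/2}\norm h_\infty$. Take $g(y)=e^{i\xi\cdot y}$ with $\abs\xi=t^{-1/2}$. Then $\norm{(1-J)g}_\infty\lesssim t^{-1/2}$ and $\norm{\mathscr R\bar T_sg}_\infty\lesssim t^{-3/2}$. Moreover $\bar T_tg=c_tg$, where $\abs{c_t}=e^{-t\xi\cdot D\xi/2}\geqslant c$. So \eqref{eq:duhamel} gives
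\[
[T_tg-\bar T_tg]=[(J-1)\bar T_tg]+O(t^{-1})=ic_t\,\xi\cdot[\chi]+O(t^{-1}).
\]
Applying \eqref{eq:sobolev} to translates of $\nabla q_t$ multiplied by $g$ gives $\norm{\nabla(\bar T_t^\pi g-\bar T_tg)}_\infty\lesssim t^{-1}$. Hence $2\norm{T_t-\bar T^\pi_t}\geqslant c\abs{\xi\cdot[\chi]}-Ct^{-1}$. It remains to choose $\xi$ parallel to $[\chi]$.
\end{proof}

\section{Fluctuations and convergence rates for singular drifts}\label{sec:main}
We now pass to the limit along an admissible sequence. By Proposition~\ref{prop:det}, part (ii) of the next theorem contains the main theorem of \cite{KP23}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$ and $\beta\in(1-\alpha,0)$. Let $\bF$ be the limit of a $\beta$-admissible sequence with $\inn{F^m}_\beta\leqslant N$, and let $X$ be the process of Theorem~\ref{thm:process}.
\begin{enumerate}
\item[(i)] The projection of $X$ to $\T^d$ has a unique invariant probability measure $\pi$. It is absolutely continuous and satisfies \eqref{eq:gap}. With $v=\langle\bF_1\rangle_\pi$, the limit $\chi=\lim_{t\to\infty}(\bF_t-tv)$ exists and lies in $\calC^{\alpha+\beta}$. Define $D$ and $\Sigma$ by \eqref{eq:coeff}. Then $\pi^m\to\pi$ in total variation, $\chi^m\to\chi$ in $C^1$, and $v^m$, $D^m$, $\Sigma^m$ converge to $v$, $D$, $\Sigma$. The matrix $D$ is positive definite.
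\item[(ii)] For every starting point, the functional limit theorem \eqref{eq:fclt} holds in Skorokhod space.
\item[(iii)] The bound \eqref{eq:llt} holds for $t\geqslant1$, with $C$ depending only on $N$, $\beta$, $d$ and the law of $L$.
\item[(iv)] The rate is optimal. If $\alpha=2$, then \eqref{eq:lower} holds, so the rate $t^{-1/2}$ is attained unless $X_t=x+tv+L_t$. If $\alpha<2$, then \eqref{eq:exact} holds, and the limit is positive if and only if $\Sigma\neq0$. This is the case whenever $\pi$ is the Lebesgue measure and $X$ is not of the form $x+tv+L_t$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \eqref{eq:gap}, $\norm{\pi^m-\pi^{m'}}_{TV}\leqslant Ce^{-ct}+\norm{T_t^m-T_t^{m'}}$ for every $t$. So $\pi^m$ converges in total variation, and \eqref{eq:gap} passes to the limit. So does \eqref{eq:close}. It gives $\norm{\pi-\pi P_t}_{TV}\to0$ as $t\to0$, and therefore $\pi$ is absolutely continuous. Next, $v^m\to v$ by dominated convergence. Since $\norm{\bF_t^m-tv^m-\chi^m}_\infty\lesssim e^{-ct}$, the correctors converge pointwise to $\chi$. They are bounded in $\calC^{\alpha+\beta}$, so they converge in $C^1$. The claims on $D$ and $\Sigma$ follow from dominated convergence and Proposition~\ref{prop:poisson}.

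(iii) and (iv). For fixed $t$, the kernels $T_t$ and $\bar T_t^\pi$ of the approximations converge in operator norm, by Theorem~\ref{thm:process} and (i). So Theorem~\ref{thm:tv} and Proposition~\ref{prop:optimal}, which are uniform in $m$, pass to the limit. If $\chi$ is constant, then $\chi=0$ and $\bF_t=tv$. This is the mean displacement of the constant drift $v$, so $X$ has the law of $x+tv+L_t$ by Theorem~\ref{thm:process}. Taking Fourier transforms shows that $\Sigma:\nabla^2p_1=0$ only if $\Sigma=0$. If $\pi$ is the Lebesgue measure, then $\langle\chi_y\rangle_\pi=0$ for every $y$. In that case
\[
\operatorname{tr}\Sigma=\int\norm{\chi_y}_{L^2(\T^d)}^2\,\mu(dy)=2\sum_{n\in\Z^d}\psi(n)\abs{\hat\chi(n)}^2,
\]
which is positive for nonconstant $\chi$.

(ii) Let $\alpha<2$. By Fatou's lemma, \eqref{eq:meansquare} holds for $X=x+Z+L$. Hence
\[
\E_x\sup_{t\leqslant T}\abs[\big]{n^{-1/\alpha}(X_{nt}-x-ntv-L_{nt})}^2\lesssim(1+nT)n^{-2/\alpha}\to0,
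\]
and $n^{-1/\alpha}L_{n\cdot}$ has the law of $L$.

Let $\alpha=2$ and $Y_t=X_t+\chi(X_t)-tv$. For the approximations, $Y^m$ is a martingale whose bracket has a uniformly bounded density. So $\E_x\abs{Y_t-Y_s}^4\lesssim\abs{t-s}^2$ holds in the limit. Since $\chi$ is bounded, the rescaled processes are tight. For $g\in C_b^\infty$ and $t>0$, part (iii) and \eqref{eq:sobolev} give
\[
\sup_x\abs[\Big]{\E_xg\big(n^{-1/2}(X_{nt}-x-ntv)\big)-\int g\,q_t\,dy}\to0 .
\]
By the Markov property, the finite dimensional distributions converge to those of $\bar L$.
\end{proof}

The theorem gives a rate for the parabolic equation with the formal operator $\gen^\epsilon=-\La+\epsilon^{1-\alpha}F(\epsilon^{-1}\cdot)\cdot\nabla$. No centering of the drift is needed.

\begin{corollary}\label{cor:pde}
In the setting of Theorem~\ref{thm:main}, let $f$ be bounded and Lipschitz. Let $u^\epsilon(t,x)=\E_{x/\epsilon}f(\epsilon X_{t/\epsilon^\alpha})$ be the solution of $\partial_tu^\epsilon=\gen^\epsilon u^\epsilon$, $u^\epsilon(0)=f$, and let $\bar u(t)=q_t*f$. Then for all $t>0$,
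\[
\sup_x\abs[\big]{u^\epsilon(t,x)-\bar u(t,x+\epsilon^{1-\alpha}tv)}\lesssim(\epsilon^\alpha/t)^r\norm f_\infty+\epsilon\norm{\nabla f}_\infty .
\]
For fixed $t$ the error is $O(\epsilon)$ if $\alpha=2$ and $O(\epsilon^{2-\alpha})$ if $\alpha<2$.
\end{corollary}
\begin{proof}
For $t<\epsilon^\alpha$ the bound is trivial. Otherwise let $g=f(\epsilon\,\cdot)$ and $s=t/\epsilon^\alpha$. We write $T_sg-\bar T_sg=(T_s-\bar T_s\Pi)g+\bar T_s(\Pi g-g)$. The first term is bounded by Theorem~\ref{thm:tv}, which passes to the limit as above. For the second, $\norm{\Pi g-g}_\infty\lesssim\epsilon\norm{\nabla f}_\infty$.
\end{proof}

\begin{remark}[The endpoint $\beta=1-\alpha$]\label{rem:endpoint}
Let $f=\sin(2\pi x_1)e_1$ and $F^m=m^{\alpha-1}f(m\,\cdot)$. The effective velocity of $f$ vanishes by symmetry, so its mean displacement at time $s$ is $O(s\wedge1)$. By scaling, $(F^m)$ is $(1-\alpha)$-admissible with limit $\bF=0$. However, $\pi^m$ has density $\rho(m\,\cdot)$ with a nonconstant $\rho$, so it does not converge in total variation. For $\alpha=2$, the processes $X^m$ converge to a Brownian motion with $D_{11}<1$, although the zero drift has the same $\bF$. Thus Theorem~\ref{thm:process}(ii) and Theorem~\ref{thm:main}(i) fail at $\beta=1-\alpha$, for every $\alpha$ and $d$.
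\end{remark}

The functional limit theorem alone has the threshold $-\alpha/2$, which equals $1-\alpha$ only for Brownian noise.

\begin{theorem}\label{thm:super}
\begin{enumerate}
\item[(i)] Let $\alpha<2$, and suppose that $\mu$ dominates a positive multiple of the Lebesgue measure on some unit cube, as it does for the fractional Laplacian. Let $\beta\in(-\alpha/2,0)$, and let $F^m\in C^\infty(\T^d)^d$ satisfy $\sup_m\inn{F^m}_\beta<\infty$. Then the laws of $X^m$ are tight, and every limit point satisfies \eqref{eq:fclt} for some $v\in\R^d$.
\item[(ii)] Let $\alpha\in(1,2]$, $d\geqslant2$ and $\beta=-\alpha/2$. There is a $\beta$-admissible sequence that converges in $\calC^\beta$ and for which the laws of $X^m$, with starting points ranging over $[0,1]^d$, are not tight.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Tightness follows from \eqref{eq:Z}. Split off from $L$ an independent compound Poisson process of rate $c>0$ whose jumps are uniform on the cube. At its first jump time, the projection of $X^m$ is uniform on $\T^d$ and independent of that time. The strong Markov property gives $\osc(T^m_tf)\leqslant e^{-ct}\osc(f)$ for periodic $f$, whatever the drift. So \eqref{eq:gap} holds uniformly in $m$. The proof of \eqref{eq:meansquare} used only \eqref{eq:gap} and \eqref{eq:Z}. We pass to a further subsequence along which $v^m$ and $(Z^m,L)$ converge, and conclude as in Theorem~\ref{thm:main}(ii).

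(ii) Let $F^m=e_1\sum_{j=1}^mj^{-1/2}2^{j\alpha/2}\cos(2\pi2^jx_2)$, which converges in $\calC^{-\alpha/2}$. The second coordinate of $X^m$ has no drift, so $\bF_t^m=\int_0^tP_sF^mds$. This converges as $m\to\infty$, and it is bounded by $C\sum_j2^{j\alpha/2}\min(t,2^{-j\alpha})\lesssim t^{1/2}$. On the other hand, orthogonality gives
\[
\int_{[0,1]^d}\E_x\abs{Z_1^m}^2dx=\sum_{j=1}^m\frac{2^{j\alpha}}j\int_0^1(1-s)e^{-s2^{j\alpha}\psi(e_2)}ds\simeq\sum_{j=1}^m\frac1j\to\infty .
\]
If the laws were tight, there would be $M$ with $\p_x(\sup_{t\leqslant1}\abs{Z^m_t}\geqslant M)\leqslant1/2$ for all $m$ and $x$. As $Z^m$ is continuous, the strong Markov property would give $\p_x(\sup_{t\leqslant1}\abs{Z_t^m}\geqslant nM)\leqslant2^{-n}$. This contradicts the divergence of the second moments.
\end{proof}

\begin{remark}[Brox diffusion with L\'evy noise]
Let $d=1$ and let $F$ be periodic white noise, so that $b=-1/2$ in Theorem~\ref{thm:gauss}. The condition $b>(2-2\alpha)/3$ of \cite{KP22,KP23} means $\alpha>7/4$. The conditions of Theorem~\ref{thm:gauss} mean $\alpha>3/2$, which is the entire subcritical range. For all these $\alpha$ and almost every environment, the mollified diffusions converge, and Theorem~\ref{thm:main} applies to the limit.
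\end{remark}

\appendix
\section{Appendix}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The claims on $p_1$ are clear for $\alpha=2$. For $\alpha<2$ write $L_1=L'+L''$, where $L'$ collects the jumps of size at most $1$. The characteristic exponent of $L'$ is smooth, its derivatives grow at most polynomially, and it differs from $\psi$ by a bounded function. So $L'$ has a Schwartz density. The independent variable $L''$ is compound Poisson with finite mean, and the weighted bounds on $\partial^ap_1$ follow. Also $p_1(0)=\int e^{-\psi}>0$.

The norm $\abs h_w=\int(1+\abs y)\abs{h(y)}dy$ is submultiplicative under convolution. Let $\varphi$ be a Schwartz function whose Fourier transform equals $1$ on $\mathscr A$ and is supported in a larger annulus. Then $\varphi=\Delta^3\tilde\varphi$ with $\tilde\varphi$ Schwartz. We have $\abs{\varphi*p_\tau}_w\lesssim1$ for $\tau\leqslant1$, and
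\[
\abs{\varphi*p_\tau}_w\leqslant\abs{\tilde\varphi}_w\abs{\Delta^3p_\tau}_w\lesssim\tau^{-5/\alpha}\leqslant\tau^{-2},\qquad\tau\geqslant1 .
\]
The same bounds hold for $\nabla\varphi$. Rescaling by $2^j$, with $\tau=t2^{j\alpha}$, gives the bound on $P_t$. Integrating against $e^{-t}dt$ gives the bound on $k_j$ and the corresponding bound for $R$. For the block $\Delta_{-1}$ it suffices that $P_t$ is a contraction and that $\nabla\Delta_{-1}$ is bounded on $L^p$.

Finally, for every Schwartz function $\varphi$ we have $\norm{\varphi(\cdot+y)+\varphi(\cdot-y)-2\varphi}_{L^1}\lesssim\abs y^2\wedge1$. Hence $\La\varphi\in L^1$, and the bound on $\La$ follows by scaling.
\end{proof}

\end{document}
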